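\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Solvability of the parabolic Anderson model]{A necessary and sufficient condition to solve the parabolic Anderson model for all Hurst parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Skorohod equation $\partial_tu=\frac12\Delta u+u\dot W$ on $\RR^d$, driven by a fractional Gaussian noise with arbitrary Hurst parameters $(H_0,H_1,\dots,H_d)\in(0,1)^{1+d}$, has a global square integrable solution. It has one if and only if
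$H_1+\dots+H_d>d-\min(1,2H_0)$ and $2H_0+\min_{k\ge1}H_k>5/4$.
For $d=1$ this reduces to $2H_0+H_1>5/4$, which proves a conjecture of Liu, Hu and Wang and extends it to noises that are rough in time. We also characterize local solvability and find the second moment of the $n$-th chaos up to a factor $C^n$. For an arbitrary stationary Gaussian noise, we show that all chaoses are square integrable as soon as the first two are.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the existence and uniqueness of a solution to the parabolic Anderson model
\begin{equation}\label{PAM}
\left\{\begin{aligned}
&\frac{\partial}{\partial t}u(t,x)=\frac12\Delta u(t,x)+u(t,x)\dot W(t,x),\quad t>0,\ x\in\RR^d,\\
&u(0,x)=u_0(x),
\end{aligned}\right.
\end{equation}
where the product is taken in the It\^o/Skorohod sense. The noise is centered and Gaussian, with covariance
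\begin{equation}\label{cov}
\EE[W(\varphi)W(\psi)]=\int_{\RR^{1+d}}\widehat\varphi(\om)\overline{\widehat\psi(\om)}\,m(d\om),\qquad \om=(\la,\xi)\in\RR\times\RR^d .
\end{equation}
Our main interest is the \emph{fractional noise} with Hurst parameters $H_0,H_1,\dots,H_d\in(0,1)$. Up to a constant factor, which plays no role, its spectral measure is
\begin{equation}\label{frac}
m(d\om)=|\la|^{1-2H_0}d\la\,\mu(d\xi),\qquad \mu(d\xi)=\prod_{k=1}^d|\xi_k|^{1-2H_k}d\xi .
\end{equation}

Iterating the mild form of \eqref{PAM} produces a single candidate for the solution, the chaos series $u=\sum_nu_n$. The equation is solvable exactly when
\begin{equation}\label{series}
\sum_{n=0}^\infty\EE[u_n(t,x)^2]
\end{equation}
is finite (see Section \ref{s.pre}). The solution is called \emph{global} if this holds for all $t>0$, and \emph{local} if it holds for small $t$. Following Liu, Hu and Wang \cite{LHW}, we split the problem in two.
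\begin{enumerate}
\item[(Q1)] For which noises is every term of \eqref{series} finite?
\item[(Q2)] For which noises does the series converge?
\end{enumerate}
They conjectured that, for $d=1$ and $H_1\le\frac12\le H_0$, the answer to (Q2) is $2H_0+H_1>\frac54$. We answer both questions for the fractional noise in every dimension and for all Hurst parameters, including $H_0<\frac12$.

\subsection{Main results}
Write $|H|=H_1+\dots+H_d$, $H_{\min}=\min_{1\le k\le d}H_k$, and
\begin{equation}\label{kb}
\kappa=2H_0+|H|-d,\qquad \beta=(2H_0\wedge1)+|H|-d .
\end{equation}
We begin with (Q1).

\begin{Thm}\label{t.chaos}
Let the noise be fractional and $u_0\equiv1$. Then $\EE[u_n(t,x)^2]<\infty$ for all $n$, $t$ and $x$ if and only if
\begin{equation}\label{c.chaos}
2H_0+|H|>d,\qquad 2H_0+H_{\min}>\frac54,\qquad \sum_{k=1}^d\Big(\frac34-H_k\Big)_+<1 .
\end{equation}
\end{Thm}

This is a special case of a criterion that needs no scaling, no product structure and no positivity of the covariance. For $\om=(\la,\xi)$ put
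\begin{equation}\label{LA}
L(\om)=1+|\la|+|\xi|^2,\qquad a(\om)=\frac{1+|\xi|^2}{L(\om)^2},\qquad A(d\om)=a(\om)\,m(d\om).
\end{equation}

\begin{Thm}\label{t.general}
Let $m$ be any nonnegative tempered measure on $\RR^{1+d}$ that is invariant under $\om\mapsto-\om$, and let $u_0\equiv1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\EE[u_n(t,x)^2]<\infty$ for all $n$, $t$ and $x$.
\item[(ii)] $\EE[u_n(t,x)^2]<\infty$ for $n=1,2$ and all $t$ and $x$.
\item[(iii)] One has
\begin{equation}\label{c.general}
\int\frac{m(d\om)}{L(\om)^2}<\infty\qquad\text{and}\qquad \iint\frac{A(d\om)A(d\om')}{L(\om+\om')^2}<\infty .
\end{equation}
\end{enumerate}
\end{Thm}

In the remaining statements the noise is fractional. Our answer to (Q2) rests on matching upper and lower bounds for each chaos.

\begin{Thm}\label{t.size}
Let $u_0\equiv1$ and assume \eqref{c.chaos}. There are constants $c,C>0$, depending only on the Hurst parameters, such that for all $n\ge1$, $t>0$ and $x\in\RR^d$,
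\begin{equation}\label{size}
\frac{c^n\,t^{n\kappa}}{(n!)^{\beta}}\le\EE[u_n(t,x)^2]\le\frac{C^n\,t^{n\kappa}}{(n!)^{\beta}} .
\end{equation}
\end{Thm}

The next theorem is the main result of the paper.

\begin{Thm}\label{t.main}
Let $d\ge1$ and $H_0,H_1,\dots,H_d\in(0,1)$. Let $u_0$ be measurable and bounded between two positive constants.
\begin{enumerate}
\item[(i)] Equation \eqref{PAM} has a global square integrable solution, necessarily unique, if and only if
\begin{equation}\label{c.main}
|H|>d-(2H_0\wedge1)\qquad\text{and}\qquad 2H_0+H_{\min}>\frac54 .
\end{equation}
\item[(ii)] Suppose $H_0>\frac12$, $|H|=d-1$ and $2H_0+H_{\min}>\frac54$. Then there is $t_0\in(0,\infty)$, independent of $x$ and $u_0$, such that \eqref{series} is finite for $t<t_0$ and infinite for $t>t_0$.
\item[(iii)] For all other Hurst parameters, \eqref{series} is infinite for every $t>0$ and $x\in\RR^d$.
\end{enumerate}
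\end{Thm}

For $d=1$ the second inequality in \eqref{c.main} implies the first.

\begin{corollary}\label{cor.1d}
Let $d=1$, $(H_0,H_1)\in(0,1)^2$, and let $u_0$ be as in Theorem \ref{t.main}. Then \eqref{PAM} is solvable if and only if $2H_0+H_1>\frac54$.
\end{corollary}

\begin{corollary}\label{cor.mom}
Let $u_0\equiv1$ and assume \eqref{c.main}. There are $c,C>0$ such that for all $p\ge2$, $t>0$ and $x\in\RR^d$,
\[
c\exp\big(c\,t^{\kappa/\beta}\big)\le\|u(t,x)\|_{L^p(\Omega)}\le C\exp\big(Cp^{1/\beta}t^{\kappa/\beta}\big).
\]
\end{corollary}

\subsection{Comparison with earlier results}

When $H_0\ge\frac12$ and all $H_k>\frac12$ for $k\ge1$, the inequality $|H|>d-1$ is Dalang's condition, and it is sufficient by \cite{Dalang,HHNT}. Its necessity for Riesz kernels is proved in \cite{BC}. The first condition in \eqref{c.chaos} is the solvability condition for additive noise \cite{HLT}.

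Consider next $d=1$ and $H_1<\frac12\le H_0$. For white noise in time, $H_1>\frac14$ is sufficient \cite{BJQ,HHLNT}. For $H_0>\frac12$, X.~Chen \cite{Ch1} proved that $H_0+H_1>\frac34$ is sufficient. Z.-Q.~Chen and Hu \cite{CH} proved that $2H_0+H_1>\frac54$ is necessary. The closest work to ours is \cite{LHW}, which shows that this last condition is sufficient under the additional restriction $4H_0+12H_1>3$. Corollary \ref{cor.1d} removes the restriction, as conjectured in \cite[Section 1.2]{LHW}.

For $d\ge2$, put $\Gamma=\sum_{k\ge1}(\frac34-H_k)_+$. The case $H_0=\frac12$ is settled in \cite[Proposition 1.6]{LHW}. For $H_0>\frac12$, \cite[Proposition 1.5]{LHW} gives a global solution when $|H|>d-1$, and a local one when $|H|=d-1$, under the extra hypothesis $H_0>\Gamma$. In part of the critical range of Theorem \ref{t.main}(ii), the blow-up time was identified in \cite{CDOT}; see also \cite{Ch1}.

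For $H_0<\frac12$ we know only of sufficient conditions. Hu and Nualart \cite{HN} treated $d=1$, $H_1=\frac12$, $H_0>\frac38$, and X.~Chen \cite{Ch2} treated general $d$. For $d=1$ Chen's conditions are $2H_0+H_1>\frac54$ if $H_1<\frac12$, and $4H_0+H_1>2$ if $H_1\ge\frac12$. Corollary \ref{cor.1d} shows that the first is sharp and that the second is not when $H_1>\frac12$. In particular, solutions exist for every $H_0>\frac18$ if $H_1$ is close enough to $1$.

\begin{remark}\label{r.correction}
Theorem \ref{t.chaos} corrects \cite[Theorem 1.1]{LHW}, which lists four conditions for $H_0\ge\frac12$. The first three are together equivalent to \eqref{c.chaos}. The fourth reads $|H|+4H_0>d+2\Gamma$, and it is not necessary. For example, $d=2$, $H_0=\frac34$, $H_1=H_2=\frac3{10}$ violates it and satisfies \eqref{c.chaos}. The discrepancy comes from a change of variables in \cite[Section 4.3]{LHW}. On the region $\mathbf I_1$ used there, the new variables satisfy $\tilde x+\tilde y+\tilde z=t-r_1>t/2$, whereas the divergence that leads to the fourth condition occurs when all three are small.
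\end{remark}

Our proof has three steps. We first conjugate the equation by the exponential of the solution of the additive equation. Hairer and Labb\'e \cite{HL} used this device pathwise; here it is applied to the chaos kernels, where it exposes the cancellations between different orderings of the times. A bilinear inequality for positive measures then bounds every chaos in terms of the two integrals in \eqref{c.general}. Finally, a recursion over subintervals upgrades finiteness to the sharp bound \eqref{size}. This last step is in the spirit of Lyons' extension theorem \cite{Lyons}, in which finitely many iterated integrals control all the others.

We also use the Laplace transform in the terminal time, as was done for the wave equation in \cite{CDST,WXZ}. The threshold $\frac54$ is an instance of the variance blowup discussed in \cite{Hairer}.

\subsection{Structure of the paper}
Section \ref{s.pre} introduces the kernels. Section \ref{s.freq} bounds their norms after integration over the terminal time. Theorems \ref{t.general} and \ref{t.chaos} are proved in Section \ref{s.ns}, and Theorems \ref{t.size} and \ref{t.main} in Section \ref{s.conv}. Two lemmas on functions of one variable are left to the appendix.

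\section{Preliminaries}\label{s.pre}

Until Section \ref{ss.frac}, $m$ is any measure as in Theorem \ref{t.general}. We write $\iota=\sqrt{-1}$ and $\widehat g(\om)=\int e^{-\iota\om\cdot y}g(y)dy$. Positive constants $c,C$ may change from line to line, and $X\simeq Y$ means $cY\le X\le CY$.

Let $\HH$ be the completion of the real test functions under the scalar product \eqref{cov}, and let $I_n$ be the multiple integral of order $n$ \cite{Nualart}. A real integrable function $g$ on $(\RR^{1+d})^n$ defines an element of $\HH^{\otimes n}$ when $\widehat g\in L^2(m^{\otimes n})$.

Let $G_t$ be the heat kernel of $\frac12\Delta$. Let $g_n^{t,x}$ be the symmetric function of $(s_1,x_1),\dots,(s_n,x_n)$ that vanishes unless all $s_j\in(0,t)$ and that equals
\[
G_{t-s_n}(x-x_n)\cdots G_{s_2-s_1}(x_2-x_1)\,(G_{s_1}*u_0)(x_1)
\]
for $0<s_1<\dots<s_n<t$. The term of order zero in the chaos series is $(G_t*u_0)(x)$. For $n\ge1$ we have $u_n(t,x)=I_n(g_n^{t,x})/n!$ and
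\begin{equation}\label{un}
\EE[u_n(t,x)^2]=\frac1{n!}\int|\widehat{g_n^{t,x}}|^2\,dm^{\otimes n}.
\end{equation}
We keep the notation on the left when the integral is infinite.

The stochastic integral is that of \cite[Definition 2.1]{LHW}. A random field with chaos kernels $f_n(s,y;\cdot)$ has integral $\sum_nI_{n+1}(\tilde f_n)$, provided the symmetrizations $\tilde f_n$ lie in $\HH^{\otimes(n+1)}$ and the series converges in $L^2(\Omega)$. This extends the divergence operator, since the field itself need not lie in $L^2(\Omega;\HH)$, and it makes sense for every $H_0$. The mild equation
\[
u(t,x)=(G_t*u_0)(x)+\int_0^t\!\!\int_{\RR^d}G_{t-s}(x-y)u(s,y)\,W(ds,dy)
\]
is then a recursion for the chaos kernels, whose solution is $g_n^{t,x}/n!$. Hence a square integrable solution on $[0,T)$ exists if and only if \eqref{series} is finite for all $t<T$ and all $x$, and it is then unique \cite[Section 2]{LHW}.

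The same criterion arises from regularization. If the frequencies $|\om|>r$ are removed from the noise, then \eqref{un} holds with $m$ restricted to $\{|\om|\le r\}$. As $r\to\infty$, the regularized solutions therefore converge in $L^2(\Omega)$ to $u(t,x)$ if \eqref{series} is finite, and their second moments tend to infinity otherwise.

\begin{lemma}\label{l.initial}
Suppose $0<c_1\le u_0\le c_2$. Then \eqref{series} lies between $c_1^2$ and $c_2^2$ times its value for $u_0\equiv1$.
\end{lemma}

\begin{proof}
We use the Brownian representation of \cite{HN}. Let $B,B'$ be independent Brownian motions and $\ell_B(\om)=\int_0^te^{-\iota\la s-\iota\xi\cdot(x+B_{t-s})}ds$. By the Markov property, $\widehat{g_n^{t,x}}(\om_1,\dots,\om_n)=\EE[u_0(x+B_t)\prod_j\ell_B(\om_j)]$. The variable $Z_r=\int_{|\om|\le r}\ell_B\overline{\ell_{B'}}\,dm$ is bounded, and it is real because $m$ is symmetric. Expanding the exponential and using monotone convergence in \eqref{un}, we see that \eqref{series} equals
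\[
\lim_{r\to\infty}\EE\big[u_0(x+B_t)u_0(x+B'_t)e^{Z_r}\big].
\]
The claim follows since $e^{Z_r}>0$.
\end{proof}

From now on $u_0\equiv1$. For $\eta\in\RR^d$, $s=(s_1,\dots,s_n)\in\RR^n$ and $\xi=(\xi_1,\dots,\xi_n)\in(\RR^d)^n$, define
\begin{equation}\label{F}
F_n^{t,\eta}(s,\xi)=\1_{[0,t)^n}(s)\exp\Big(-\frac12\int_0^t\Big|\eta+\sum_{j:\,s_j\le r}\xi_j\Big|^2dr\Big).
\end{equation}
For a bounded kernel $F(s,\xi)$ with bounded support in $s$, let $\widehat F(\om_1,\dots,\om_n)$, $\om_j=(\la_j,\xi_j)$, be its Fourier transform in $s$. Put $\|F\|^2=\int|\widehat F|^2dm^{\otimes n}$. The spatial Fourier transform of $g_n^{t,x}$ is $e^{-\iota x\cdot\sum_j\xi_j}F_n^{t,0}$, so
\begin{equation}\label{unF}
\EE[u_n(t,x)^2]=\frac1{n!}\|F_n^{t,0}\|^2 .
\end{equation}
The parameter $\eta$ allows us to restart at intermediate times. Set
\[
M_0(t)=1,\qquad M_n(t)=\sup_{\eta\in\RR^d}\|F_n^{t,\eta}\|\in[0,\infty].
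\]

\begin{lemma}\label{l.split}
Partition $[0,t)$ into consecutive intervals $E_1,\dots,E_N$. For $\bj\in\{1,\dots,N\}^n$ let $\1_\bj(s)=\prod_i\1_{E_{j_i}}(s_i)$ and $n_l=\#\{i:j_i=l\}$. Then
\[
\|\1_\bj F_n^{t,\eta}\|\le\prod_{l=1}^NM_{n_l}(|E_l|).
\]
If $\bj=(l,\dots,l)$, then $\|\1_\bj F_n^{t,\eta}\|\le\|F_n^{|E_l|,\eta}\|$, with equality when $l=N$ and $\eta=0$.
\end{lemma}

\begin{proof}
Split the integral in \eqref{F} over the intervals $E_l$. This writes $\1_\bj F_n^{t,\eta}$ as a product of $N$ factors. The $l$-th factor is a time translate of $F_{n_l}^{|E_l|,\eta_l}$ in the variables $(s_i,\xi_i)_{j_i=l}$, where $\eta_l=\eta+\sum_{j_i<l}\xi_i$. The Fourier transform in $s$ factorizes in the same way, and translations do not change its modulus. Integrating the variables of the factors in the order $N,N-1,\dots,1$ gives the first claim.

If $\bj=(l,\dots,l)$, the factors other than the $l$-th do not depend on $s$ and lie in $(0,1]$. They equal $1$ when $l=N$ and $\eta=0$.
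\end{proof}

\begin{lemma}\label{l.M1}
For all $t>0$, $M_1(t)^2\le(t+11)^2\int L^{-2}dm$.
\end{lemma}

\begin{proof}
We have $\widehat F_1^{t,\eta}(\om)=\int_0^te^{-\iota\la s}\varphi(s)ds$, where $\varphi(s)=e^{-s|\eta|^2/2-(t-s)|\eta+\xi|^2/2}$ is monotone with values in $(0,1]$. The modulus of this integral is at most $t$. It is at most $3/|\la|$ by integration by parts. It is also at most $2/(|\eta|^2\vee|\eta+\xi|^2)\le8/|\xi|^2$. Hence $L|\widehat F_1^{t,\eta}|\le t+11$.
\end{proof}

\section{Integration in the frequency variables}\label{s.freq}

The aim of this section is to bound
\[
J_n(\eta)=\int_0^\infty e^{-2t}\|F_n^{t,\eta}\|^2dt
\]
uniformly in $\eta$. Let $R(\la,\xi)=(1-\iota\la+\frac12|\xi|^2)^{-1}$. With the notation \eqref{LA},
\begin{equation}\label{R}
L^{-1}\le|R|\le3L^{-1},\qquad \operatorname{Re}R\ge\tfrac12a .
\end{equation}
For $\zeta,\om_1,\dots,\om_n\in\RR^{1+d}$ define
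\[
\Phi_n(\zeta;\om_1,\dots,\om_n)=\sum_\sigma\prod_{k=0}^nR(\zeta+\om_{\sigma(1)}+\dots+\om_{\sigma(k)}),
\]
where $\sigma$ runs over the permutations of $\{1,\dots,n\}$.

\begin{lemma}\label{l.planch}
For every $n\ge1$ and $\eta\in\RR^d$,
\[
2\pi J_n(\eta)=\int_\RR d\tau\int|\Phi_n((\tau,\eta);\cdot)|^2\,dm^{\otimes n}.
\]
\end{lemma}

\begin{proof}
Let $\zeta=(\tau,\eta)$. For $s\in[0,t)^n$,
\[
e^{-t+\iota\tau t}e^{\iota\sum_j\la_j(t-s_j)}F_n^{t,\eta}(s,\xi)=\exp\Big(-\int_0^tR\Big(\zeta+\sum_{j:\,s_j\le r}\om_j\Big)^{-1}dr\Big).
\]
Integrate in $s$ and $t$. For each ordering of the $s_j$, take the $n+1$ successive time gaps as variables. This gives
\[
\int_0^\infty e^{\iota\tau t}\,e^{-t+\iota t\sum_j\la_j}\,\widehat F_n^{t,\eta}(\om_1,\dots,\om_n)\,dt=\Phi_n(\zeta;\om_1,\dots,\om_n).
\]
Apply Plancherel's theorem in $t$, then integrate against $m^{\otimes n}$.
\end{proof}

Estimating the terms of $\Phi_n$ one by one would lose cancellations. For instance, $R(\om)+R(-\om)=2\operatorname{Re}R(\om)$ decays like $\la^{-2}$, while each summand decays like $|\la|^{-1}$. The next lemma rearranges $\Phi_n$ into terms that can be estimated separately.

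We describe these terms by paths. A path has a current frequency $z=(\tau',\eta')$, initially $\zeta$, and makes steps of four types.
\[
\begin{array}{c|l|l}
\text{type}&\text{new frequency}&\text{factor}\\ \hline
\mathrm Y&z+\om_j&R(\om_j)\\
\mathrm R&z&R(z)\\
\mathrm P&z+\om_j&R(z+\om_j)\,R(\om_j)\,(1-\xi_j\cdot\eta')\\
\mathrm Q&z+\om_j+\om_k&R(z+\om_j+\om_k)\,R(\om_j)R(\om_k)\,\xi_j\cdot\xi_k
\end{array}
\]
An \emph{admissible} path consists of some Y steps, then one R step, then some P and Q steps in any order, and finally some Y steps. Here ``some'' may mean none, and each of $\om_1,\dots,\om_n$ must be used exactly once. The \emph{weight} of a path is the product of its factors.

\begin{lemma}\label{l.gauge}
$\Phi_n$ is a linear combination of the weights of the finitely many admissible paths, with coefficients that do not depend on $\zeta,\om_1,\dots,\om_n$.
\end{lemma}

\begin{proof}
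Let $e_\om(s,x)=e^{\iota(\la s+\xi\cdot x)}$. We work with finite linear combinations of these functions, with coefficients in the commutative algebra $\mathbb C[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$. All series below are then finite sums. The operator $\cL=1-\partial_s-\frac12\Delta$ is invertible on this space, with $\cL^{-1}e_\om=R(\om)e_\om$. Put
\[
V=\sum_j\epsilon_je_{\om_j},\qquad Y=\cL^{-1}V=\sum_j\epsilon_jR(\om_j)e_{\om_j}.
\]
By the Neumann series, the coefficient of $\epsilon_1\cdots\epsilon_n$ in $(\cL-V)^{-1}e_\zeta$ is $\Phi_n\,e_{\zeta+\om_1+\dots+\om_n}$.

Since $-\partial_sY-\frac12\Delta Y=V-Y$, the Leibniz rule gives
\[
(\cL-V)(e^Yv)=e^Y(\cL-P-Q)v,
\]
where $Pv=Yv+\nabla Y\cdot\nabla v$ and $Qv=\frac12(\nabla Y\cdot\nabla Y)v$. Therefore
\[
(\cL-V)^{-1}e_\zeta=e^Y\sum_{k\ge0}\big(\cL^{-1}P+\cL^{-1}Q\big)^k\cL^{-1}\big(e^{-Y}e_\zeta\big).
\]
Up to constant coefficients, multiplication by $Y$ and the operators $\cL^{-1}$, $\cL^{-1}P$, $\cL^{-1}Q$ act on $e_z$ by steps of types Y, R, P, Q respectively. Each use of $\om_j$ carries a factor $\epsilon_j$. Expand $e^{\pm Y}$ and take the coefficient of $\epsilon_1\cdots\epsilon_n$.
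\end{proof}

In the rest of this section a measure means an increasing limit of finite nonnegative measures on $\RR^{1+d}$. For a measure $f$, let $|f|_1$ be its total mass, and set
\begin{equation}\label{norms}
\begin{split}
[f]_r^2&=\iint e^{-rL(\om-\om')}f(d\om)f(d\om'),\qquad r>0,\\
|f|_*^2&=\iint\frac{f(d\om)f(d\om')}{L(\om-\om')^2}=\int_0^\infty r\,[f]_r^2\,dr .
\end{split}
\end{equation}
Because $A$ is symmetric, the second condition in \eqref{c.general} says that $|A|_*<\infty$.

\begin{lemma}\label{l.bilinear}
For any two measures $f$ and $g$,
\begin{align}
|f*g|_*&\le|f|_*\,|g|_1,\label{b1}\\
|L^{-2}(f*g)|_1&\le|f|_*\,|g|_*,\label{b2}\\
|L^{-1}(f*g)|_*&\le4\,|f|_*\,|g|_* .\label{b3}
\end{align}
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $f$ and $g$ are finite. Let $\check f(y)=\int e^{\iota\om\cdot y}f(d\om)$ and $h=f*g$. We can write $e^{-rL(\om)}=\int e^{\iota\om\cdot y}p_r(dy)$, where $p_r$ is $e^{-r}$ times the product of a Cauchy law and a Gaussian law. These measures are nonnegative and satisfy $p_r*p_v=p_{r+v}$. Moreover
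\begin{equation}\label{L2}
[f]_r^2=\int|\check f|^2dp_r .
\end{equation}
Since $|\check g|\le|g|_1$, this proves \eqref{b1}. Two applications of the Cauchy--Schwarz inequality give \eqref{b2}:
\[
|L^{-2}h|_1=\int_0^\infty r\int\check f\check g\,dp_r\,dr\le\int_0^\infty r\,[f]_r[g]_r\,dr\le|f|_*|g|_* .
\]

We turn to \eqref{b3}. As $f$ is nonnegative, for every $y\in\RR^{1+d}$ and $v>0$,
\[
\int|\check f(y+y')|^2p_v(dy')=\iint e^{\iota(\om-\om')\cdot y}e^{-vL(\om-\om')}f(d\om)f(d\om')\le[f]_v^2 .
\]
The measure $h_v=e^{-vL}h$ has transform $\check h_v(y)=\int(\check f\check g)(y+y')p_v(dy')$. By the Cauchy--Schwarz inequality,
\[
|\check h_v(y)|^2\le[f]_v^2\int|\check g(y+y')|^2p_v(dy').
\]
Integrating against $p_r(dy)$ yields
\begin{equation}\label{key}
[h_v]_r\le[f]_v\,[g]_{r+v}\le[f]_v\,[g]_r .
\end{equation}

Now write $L_1=L(\om)$, $L_2=L(\om')$ and $L_3=L(\om-\om')$. We claim that
\begin{equation}\label{kernel}
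\frac1{L_1L_2L_3^2}\le\frac7{(L_1+L_2)^2L_3^2}+\frac4{L_1^2L_2^2}.
\end{equation}
By symmetry assume $L_1\le L_2$. If $L_2\le4L_1$, then $(L_1+L_2)^2\le7L_1L_2$, and the first term suffices. If $L_2>4L_1$, the inequality $L_2\le2L_1+2L_3$ gives $L_3\ge L_2/4$, and the second term suffices.

Integrate \eqref{kernel} against $h(d\om)h(d\om')$ and use \eqref{key} and \eqref{b2}:
\[
|L^{-1}h|_*^2\le7\int_0^\infty\!\!\int_0^\infty rv\,[h_v]_r^2\,dr\,dv+4\,|L^{-2}h|_1^2\le11\,|f|_*^2\,|g|_*^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{p.J}
If \eqref{c.general} holds, then $\sup_\eta J_n(\eta)<\infty$ for every $n\ge1$.
\end{proposition}

\begin{proof}
By Lemmas \ref{l.planch} and \ref{l.gauge}, it suffices to integrate the squared modulus of the weight of one admissible path against $d\tau\,dm^{\otimes n}$.

Each final Y step contributes the finite factor $\int|R|^2dm$. Once the frequencies used in the initial Y steps are fixed, these steps only translate $\tau$ and $\eta$. Our bound will be uniform in $\eta$, so each of them also costs at most $\int|R|^2dm$. We may therefore assume that there are no Y steps.

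We have $|1-\xi_j\cdot\eta'|^2\le(1+|\xi_j|^2)L(z)$. By \eqref{R}, the squared moduli of the factors of a P step and a Q step are at most
\[
C\,\frac{a(\om_j)L(z)}{L(z+\om_j)^2}\qquad\text{and}\qquad C\,\frac{a(\om_j)a(\om_k)}{L(z+\om_j+\om_k)^2},
\]
respectively. Define two operations on measures and an initial measure by
\[
\mathsf Pf=L^{-2}\big(A*(Lf)\big),\qquad \mathsf Qf=L^{-2}\big(A*(A*f)\big),\qquad f_\eta=L^{-2}(d\tau\otimes\delta_\eta).
\]
By Tonelli's theorem, the integral in question is at most a constant times $|\mathsf T_k\cdots\mathsf T_1f_\eta|_1$, where $k\le n$ and each $\mathsf T_i$ is $\mathsf P$ or $\mathsf Q$.

Let $\mathcal N(f)=|f|_1\vee|Lf|_*$. By \eqref{b2} and \eqref{b3}, $\mathcal N(L^{-2}(f*g))\le4|f|_*|g|_*$. Together with \eqref{b1}, this gives
\[
\mathcal N(\mathsf Pf)\le4|A|_*\,\mathcal N(f),\qquad \mathcal N(\mathsf Qf)\le4|A|_*^2\,\mathcal N(f).
\]
Finally, $|f_\eta|_1\le\int(1+|\tau|)^{-2}d\tau=2$, and Young's inequality gives
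\[
|Lf_\eta|_*^2\le\iint\frac{d\tau\,d\tau'}{(1+|\tau|)(1+|\tau-\tau'|)^2(1+|\tau'|)}\le4 .
\]
Thus $\mathcal N(f_\eta)\le2$ for every $\eta$, and the proposition follows.
\end{proof}

\section{Necessary and sufficient conditions for finite chaoses}\label{s.ns}

\subsection{Proof of Theorem \ref{t.general}: sufficiency}
In view of \eqref{unF}, the following proposition shows that (iii) implies (i). Clearly (i) implies (ii).

\begin{proposition}\label{p.M}
If \eqref{c.general} holds, then each $M_n$ is locally bounded on $(0,\infty)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $s\in[t/3,2t/3]$, Lemma \ref{l.split} with $E_1=[0,s)$ and $E_2=[s,t)$ gives
\[
\|F_n^{t,\eta}\|\le\|F_n^{s,\eta}\|+\|F_n^{t-s,\eta}\|+\sum_{k=1}^{n-1}\binom nkM_k(s)M_{n-k}(t-s).
\]
The sum is empty for $n=1$. For $n\ge2$, the induction hypothesis bounds it when $t$ ranges over a compact subset of $(0,\infty)$. Now average over $s\in[t/3,2t/3]$. By the Cauchy--Schwarz inequality, each of the first two terms has average at most $e^t(3J_n(\eta)/t)^{1/2}$. Proposition \ref{p.J} completes the proof.
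\end{proof}

\subsection{Proof of Theorem \ref{t.general}: necessity}
Assume (ii). Then $\phi_n(t)=\|F_n^{t,0}\|$ is a finite measurable function for $n=1,2$. Lemma \ref{l.split} with $E_1=[0,s)$ and $E_2=[s,s+t)$, including its equality case, gives
\begin{align}
|\phi_1(s+t)-\phi_1(t)|&\le\phi_1(s),\label{phi1}\\
|\phi_2(s+t)-\phi_2(t)|&\le\phi_2(s)+2M_1(s)M_1(t).\label{phi2}
\end{align}
Let $\zeta=(\tau,0)$ with $|\tau|\le1$. Then $L(\zeta+\om)\simeq L(\om)$ and $a(\zeta+\om)\simeq a(\om)$.

By \eqref{phi1} and Lemma \ref{l.growth}, $J_1(0)<\infty$. Since $|\Phi_1(\zeta;\om)|\ge c/L(\om)$, Lemma \ref{l.planch} gives the first condition in \eqref{c.general}.

Lemma \ref{l.M1} now shows that $M_1(t)\le C(1+t)$. Hence \eqref{phi2} and Lemma \ref{l.growth} give $J_2(0)<\infty$. We have
\[
\Phi_2(\zeta;\om,\om')=R(\zeta)R(\zeta+\om+\om')\big[R(\zeta+\om)+R(\zeta+\om')\big].
\]
The modulus of the bracket is at least its real part. By \eqref{R},
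\[
|\Phi_2(\zeta;\om,\om')|^2\ge c\,\frac{(a(\om)+a(\om'))^2}{L(\om+\om')^2}\ge c\,\frac{a(\om)a(\om')}{L(\om+\om')^2}.
\]
Lemma \ref{l.planch} gives the second condition in \eqref{c.general}. \qed

\subsection{Proof of Theorem \ref{t.chaos}}\label{ss.frac}
From here on $m$ is given by \eqref{frac}. We must show that \eqref{c.general} is equivalent to \eqref{c.chaos}.

The dilation $D_r(\la,\xi)=(r\la,\sqrt r\xi)$ satisfies
\begin{equation}\label{dil}
m(D_rE)=r^{2-\kappa}m(E),
\end{equation}
and $\kappa<2$. With $L_0=L-1$, it follows that $m(L_0\le r)=cr^{2-\kappa}$. So the first condition in \eqref{c.general} holds if and only if $\kappa>0$, which is the first condition in \eqref{c.chaos}. We assume $\kappa>0$ in the rest of the proof. Put
\[
\Sigma=\sum_{z\in\ZZ^{1+d}}A(\square_z)^2,\qquad \square_z=z+[0,1)^{1+d}.
\]

\smallskip\noindent\textbf{Step 1: $|A|_*<\infty$ if and only if $\Sigma<\infty$.}
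Restricting \eqref{norms} to pairs of points in the same cube gives $|A|_*^2\ge c\Sigma$.

Conversely, suppose $\Sigma<\infty$. Since $L(\om)\ge|\om|$,
\[
[A]_1^2\le C\sum_{z,z'}e^{-|z-z'|}A(\square_z)A(\square_{z'})\le C\Sigma<\infty .
\]
For $r\ge1$ we have $[A]_r^2\le e^{1-r}[A]_1^2$. For $r<1$, the substitution $\om\mapsto D_{1/r}\om$ gives
\[
[A]_r=e^{(1-r)/2}\,r^{\kappa-1}\,[a_rm]_1,\qquad a_r(\om)=\frac{r+|\xi|^2}{(r+L_0(\om))^2}.
\]
On $\{L_0>1\}$ we have $a_r\le4a$. On $\{L_0\le1\}$ we use $a_r\le(r+L_0)^{-1}\le r^{-\kappa/2}L_0^{\kappa/2-1}$. The functional $[\,\cdot\,]_1$ is monotone, is subadditive by \eqref{L2}, and is bounded by the total mass. Therefore
\[
[a_rm]_1\le4[A]_1+r^{-\kappa/2}\int_{L_0\le1}L_0^{\kappa/2-1}dm\le Cr^{-\kappa/2},
\]
where the integral is finite because $1-\kappa/2<2-\kappa$. Thus $r[A]_r^2\le Cr^{\kappa-1}$ for $r<1$, and $|A|_*<\infty$.

\smallskip\noindent\textbf{Step 2: evaluation of $\Sigma$.}
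For $z=(j,k)\in\ZZ\times\ZZ^d$ and $\rho=1+|k|^2$,
\[
A(\square_z)\simeq\frac{\rho\,(1+|j|)^{1-2H_0}}{(\rho+|j|)^2}\prod_{i=1}^d(1+|k_i|)^{1-2H_i}.
\]
Separating $|j|\le\rho$ from $|j|>\rho$, we find
\[
\sum_{j\in\ZZ}\frac{\rho^2(1+|j|)^{2-4H_0}}{(\rho+|j|)^4}\simeq
\begin{cases}
\rho^{1-4H_0},&H_0<\frac34,\\
\rho^{-2}\log(1+\rho),&H_0=\frac34,\\
\rho^{-2},&H_0>\frac34 .
\end{cases}
\]
Let $\theta=(8H_0-2)\wedge4$. Then
\begin{equation}\label{Sigma}
\Sigma\simeq\sum_{k\in\ZZ^d}(1+|k|)^{-\theta}\prod_{i=1}^d(1+|k_i|)^{2-4H_i},
\end{equation}
with an extra factor $\log(2+|k|)$ in the summand if $H_0=\frac34$. We claim that this sum is finite if and only if
\begin{equation}\label{subsets}
\sum_{i\in S}(3-4H_i)<\theta\qquad\text{for every nonempty }S\subset\{1,\dots,d\}.
\end{equation}

Indeed, the points with $2^l\le k_i<2^{l+1}$ for $i\in S$ and $k_i=0$ for $i\notin S$ contribute at least $c\,2^{l(\sum_{i\in S}(3-4H_i)-\theta)}$. So \eqref{subsets} is necessary. On the other hand, for fixed $i$, the points with $|k_i|=\max_{i'}|k_{i'}|\in[2^l,2^{l+1})$ contribute at most
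\[
C(1+l)^d\,2^{\,l\,(3-4H_i+\sum_{i'\ne i}(3-4H_{i'})_+-\theta)} .
\]
Under \eqref{subsets} this is summable in $l$.

\smallskip\noindent\textbf{Step 3: simplification of \eqref{subsets}.}
All the sums in \eqref{subsets} are less than $4$ exactly when the third condition in \eqref{c.chaos} holds. For $S=\{i\}$, the sum is less than $8H_0-2$ exactly when $2H_0+H_i>\frac54$. For $\#S\ge2$, the bound $8H_0-2$ follows from $\kappa>0$, since
\[
\sum_{i\in S}(3-4H_i)\le4(d-|H|)-2<8H_0-2 .
\]
This proves Theorem \ref{t.chaos}. \qed

\section{Convergence of the chaos expansion}\label{s.conv}

We have $F_n^{t,\eta}(s,\xi)=F_n^{1,\sqrt t\eta}(s/t,\sqrt t\xi)$. Together with \eqref{dil}, this gives
\begin{equation}\label{scaling}
\|F_n^{t,\eta}\|^2=t^{n\kappa}\|F_n^{1,\sqrt t\eta}\|^2,\qquad M_n(t)=t^{n\kappa/2}M_n(1).
\end{equation}
Put $q=2\wedge\frac1{H_0}$. By \eqref{kb},
\begin{equation}\label{expo}
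\frac2q-1-\kappa=-\beta .
\end{equation}

\subsection{Proof of Theorem \ref{t.size}: upper bound}
By Section \ref{ss.frac} and Proposition \ref{p.M}, the numbers
\[
b_n=M_n(1)^q/n!
\]
are finite, and $b_0=1$. No other information about their size will be needed.

\smallskip\noindent\textbf{Step 1: a recursion.}
Let $F$ be a bounded kernel with bounded support in $s$, and fix $i$. Take the Fourier transform of $F$ in all time variables except $s_i$, and apply Lemma \ref{l.time}(1) in $s_i$. Then use the triangle inequality in $L^{2/q}$ with respect to the remaining variables. This gives
\[
\|F\|^q\le C_0\sum_{j\in\ZZ}\|\1_{[j-1,j)}(s_i)F\|^q .
\]
Apply this to $F_n^{N,\eta}$ for $i=1,\dots,n$ in turn. By \eqref{scaling} and Lemma \ref{l.split},
\[
N^{n\kappa q/2}M_n(1)^q\le C_0^n\sum_{n_1+\dots+n_N=n}\frac{n!}{n_1!\cdots n_N!}\prod_{l=1}^NM_{n_l}(1)^q .
\]
With $\delta=\kappa q/2>0$, this says that for all $n,N\ge1$,
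\begin{equation}\label{rec}
b_n\le(C_0N^{-\delta})^n\sum_{n_1+\dots+n_N=n}b_{n_1}\cdots b_{n_N}.
\end{equation}

\smallskip\noindent\textbf{Step 2: a geometric bound.}
Fix $N$ with $C_0N^{-\delta}\le\frac12$. Let $S_n=\sum_{k=0}^nb_kz^k$, where $z>0$ is so small that $S_{N+2}\le\frac32$. The sum in \eqref{rec} has $N$ terms in which some $n_l$ equals $n$, so
\[
b_nz^n\le2^{-n}\big(Nb_nz^n+S_{n-1}^N\big).
\]
For $n>N+2$ we have $N2^{-n}\le\frac12$. Since $b_n$ is finite, it follows that $b_nz^n\le2^{1-n}S_{n-1}^N$. By induction,
\[
S_n\le\frac32+\sum_{k>N+2}2^{N+1-k}=2\qquad\text{for all }n .
\]
As $b_0=1$, we conclude that $b_n\le z^{-n}$ for all $n\ge0$.

\smallskip\noindent\textbf{Step 3: the factorial bound.}
Now take $N=n$ in \eqref{rec}. The sum has at most $4^n$ terms, each at most $z^{-n}$. Hence $b_n\le C^nn^{-n\delta}\le C^n(n!)^{-\delta}$. By \eqref{unF}, \eqref{scaling} and \eqref{expo},
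\[
\EE[u_n(t,x)^2]\le\frac{t^{n\kappa}}{n!}(n!\,b_n)^{2/q}\le C^nt^{n\kappa}(n!)^{-\beta}.
\]
This is the upper bound in \eqref{size}. \qed

\subsection{Proof of Theorem \ref{t.size}: lower bound}
By \eqref{unF}, \eqref{scaling}, \eqref{expo} and $n^n\le e^nn!$, it suffices to prove that $F=F_n^{n,0}$ satisfies
\begin{equation}\label{low}
\|F\|^2\ge c^n(n!)^{2/q}.
\end{equation}
Let $h=\1_{[0,1/2)}-\1_{[1/2,1)}$ and $h_j(s)=h(s-j+1)$, and define
\[
K(\eta,\eta')=\int_0^1h(s)\,e^{-s|\eta|^2/2-(1-s)|\eta'|^2/2}\,ds .
\]
Then $|K|\le1$. If $|\eta|\ne|\eta'|$, the exponential is strictly monotone in $s$, so $K(\eta,\eta')\ne0$. The function
\[
\eta\longmapsto\int\1_{\{|\eta+\xi|<1\}}K(\eta,\eta+\xi)^2\mu(d\xi)
\]
is therefore strictly positive. It is lower semicontinuous by Fatou's lemma, so it has a lower bound $c_0>0$ on the closed unit ball.

Write $\eta_0=0$ and $\eta_j=\xi_1+\dots+\xi_j$, and let $U_n=\{\xi:|\eta_j|<1\text{ for }1\le j\le n\}$. Integrating $\xi_n,\dots,\xi_1$ in this order gives
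\begin{equation}\label{Un}
\mu^{\otimes n}(U_n)\ge\int_{U_n}\prod_{j=1}^nK(\eta_{j-1},\eta_j)^2\,d\mu^{\otimes n}\ge c_0^n .
\end{equation}
On the cube where $s_j\in[j-1,j)$ for all $j$,
\begin{equation}\label{cube}
F(s,\xi)=\prod_{j=1}^n\exp\Big(-\frac{s_j-j+1}2|\eta_{j-1}|^2-\frac{j-s_j}2|\eta_j|^2\Big).
\end{equation}
Note also that $F$ is invariant under permutations of the pairs $(s_j,\xi_j)$.

\smallskip\noindent\textbf{Case 1: $H_0\le\frac12$.}
Applying Lemma \ref{l.time}(2) in each time variable, we get
\[
\|F\|^2\ge c^n\sum_{\bj\in\{1,\dots,n\}^n}\int\Big|\int F(s,\xi)\prod_{i=1}^nh_{j_i}(s_i)\,ds\Big|^2d\mu^{\otimes n}.
\]
The $n!$ indices $\bj$ that are permutations contribute equally. By \eqref{cube} and \eqref{Un}, each contributes at least $c_0^n$. This proves \eqref{low}, since $q=2$.

\smallskip\noindent\textbf{Case 2: $H_0>\frac12$.}
The temporal covariance is now $c|s-s'|^{2H_0-2}$, which is at least $c\,n^{2H_0-2}$ on $[0,n]^2$. Let $U$ be the ball of radius $2$ in $\RR^d$, so that $U_n\subset U^n$. Using $F\ge0$ and then the Cauchy--Schwarz inequality,
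\begin{align*}
\|F\|^2&\ge c^nn^{n(2H_0-2)}\int_{U^n}\Big(\int F\,ds\Big)^2d\mu^{\otimes n}\\
&\ge\frac{c^nn^{n(2H_0-2)}}{\mu(U)^n}\Big(\int_{U^n}\int F\,ds\,d\mu^{\otimes n}\Big)^2 .
\end{align*}
The $n!$ permutations of the cube in \eqref{cube} contribute equally to the last integral. On that cube, $F\ge e^{-n/2}$ for $\xi\in U_n$. By \eqref{Un}, the integral is at least $n!\,e^{-n/2}c_0^n$. Hence $\|F\|^2\ge c^n(n!)^{2H_0}$, which is \eqref{low}. \qed

\subsection{Proof of Theorem \ref{t.main} and Corollary \ref{cor.mom}}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Lemma \ref{l.initial} we may take $u_0\equiv1$. If \eqref{c.chaos} fails, some term of \eqref{series} is infinite for some $t>0$, and by \eqref{scaling} it is infinite for every $t>0$.

If \eqref{c.chaos} holds, then \eqref{series} is a power series in $t^\kappa$. By Theorem \ref{t.size}, its radius of convergence is infinite if $\beta>0$, positive and finite if $\beta=0$, and zero if $\beta<0$.

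It remains to identify these cases. When $\beta\ge0$ we have $|H|\ge d-1$, so
\[
\sum_{k=1}^d\Big(\frac34-H_k\Big)_+<\sum_{k=1}^d(1-H_k)\le1 ,
\]
and the third condition in \eqref{c.chaos} holds automatically. Moreover $\kappa\ge\beta$, with equality exactly when $H_0\le\frac12$. Thus \eqref{c.chaos} together with $\beta>0$ is equivalent to \eqref{c.main}. Likewise, \eqref{c.chaos} together with $\beta=0$ is equivalent to the hypothesis of (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.mom}]
For $y\ge0$ we have $y^n/n!\le2^{-n}e^{2y}$ and $\sup_ny^n/n!\ge\frac12e^{y/2}$. Hence, for fixed $b>0$,
\[
c\,e^{by/2}\le\sum_{n\ge0}(y^n/n!)^b\le Ce^{2by}.
\]
The lower bound in the corollary follows by summing \eqref{size} and taking $b=\beta$. For the upper bound, use the hypercontractive estimate $\|u_n\|_{L^p}\le(p-1)^{n/2}\|u_n\|_{L^2}$ \cite{Nualart}, then \eqref{size}, and take $b=\beta/2$.
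\end{proof}

\appendix
\section{Two auxiliary lemmas}

\begin{lemma}\label{l.growth}
Let $\phi:(0,\infty)\to[0,\infty)$ be measurable, and suppose that for all $s,t>0$,
\[
|\phi(s+t)-\phi(t)|\le\phi(s)+C_1(1+s)(1+t).
\]
Then $\phi(t)\le C(1+t)^2$ for all $t>0$.
\end{lemma}

\begin{proof}
Choose $T$ so that $E=\{s\in(0,2):\phi(s)>T\}$ has measure less than $\frac12$. For $t\in[1,2]$ there is $s\in(0,t)$ with $s\notin E$ and $t-s\notin E$. Hence $\phi\le2T+9C_1$ on $[1,2]$. The hypothesis with $s=1$ gives $|\phi(t+1)-\phi(t)|\le C(1+t)$. This yields the claim on $(0,1)$ and, by iteration, on $(2,\infty)$.
\end{proof}

For a bounded measurable $f:\RR\to\mathbb C$ with compact support, put
\[
|f|_{H_0}^2=\int_\RR|\widehat f(\la)|^2|\la|^{1-2H_0}d\la\in[0,\infty],\qquad f_j=f\,\1_{[j-1,j)}.
\]
For $H_0>\frac12$, the Hardy--Littlewood--Sobolev inequality states that $|f|_{H_0}\le C\|f\|_{L^{1/H_0}}$. Let $q$ and $h_j$ be as in Section \ref{s.conv}.

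\begin{lemma}\label{l.time}
There are constants $C_0$ and $C$, depending only on $H_0$, with the following properties.
\begin{enumerate}
\item[(1)] For every $H_0\in(0,1)$, $|f|_{H_0}^q\le C_0\sum_j|f_j|_{H_0}^q$.
\item[(2)] If $H_0\le\frac12$, then $\sum_j|\int fh_j|^2\le C|f|_{H_0}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $H_0=\frac12$ this is Plancherel's theorem. For $H_0<\frac12$ we have $q=2$ and
\[
|f|_{H_0}^2=c\iint|f(s)-f(s')|^2|s-s'|^{2H_0-2}ds\,ds'.
\]
At most two of the differences $f_j(s)-f_j(s')$ are nonzero, so the claim holds with $C_0=2$.

Let $H_0>\frac12$, so that $q=1/H_0<2$. Put $\chi_r=\1_{[0,r]}$ and
\[
w(\la)=\int_0^1|\widehat\chi_r(\la)|^2r^{2H_0-4}dr=4|\la|^{1-2H_0}\int_0^{|\la|}\sin^2(v/2)\,v^{2H_0-4}dv .
\]
The last integral is bounded above for all $\la$, and bounded below by a positive constant for $|\la|\ge1$. Considering $|\la|\le1$ and $|\la|>1$ separately, we obtain
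\begin{equation}\label{w}
w+|\widehat\chi_1|^2\le C|\la|^{1-2H_0},\qquad |\la|^{1-2H_0}\le C\big(w+|\widehat\chi_1|^2|\la|^{1-2H_0}\big).
\end{equation}
The second inequality gives $|f|_{H_0}^2\le C\int|\widehat f|^2w\,d\la+C|f*\chi_1|_{H_0}^2$. We bound these two terms in turn.

For $r\le1$, at most two of the functions $f_j*\chi_r$ are nonzero at any point. By Plancherel's theorem and \eqref{w},
\[
\int|\widehat f|^2w\,d\la\le2\sum_j\int|\widehat f_j|^2w\,d\la\le C\sum_j|f_j|_{H_0}^2\le C\Big(\sum_j|f_j|_{H_0}^q\Big)^{2/q}.
\]
For the second term, use the Hardy--Littlewood--Sobolev inequality and the same bounded overlap, then H\"older's inequality on intervals of length $2$, and finally \eqref{w}:
\[
|f*\chi_1|_{H_0}^q\le C\sum_j\|f_j*\chi_1\|_{L^q}^q\le C\sum_j\|f_j*\chi_1\|_{L^2}^q\le C\sum_j|f_j|_{H_0}^q .
\]

(2) We have $\int fh_j=\int_{j-1}^{j-1/2}(f(s)-f(s+\frac12))\,ds$. Hence
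\[
\sum_j\Big|\int fh_j\Big|^2\le\|f-f(\cdot+\tfrac12)\|_{L^2}^2=\frac1{2\pi}\int|\widehat f(\la)|^2|1-e^{\iota\la/2}|^2d\la .
\]
Since $0\le1-2H_0<1$, we have $|1-e^{\iota\la/2}|^2\le C|\la|^{1-2H_0}$, and (2) follows.
\end{proof}

\end{document}
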